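\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global ranking from local comparisons under herding:\\ the exact transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Users rank a few objects at a time, chosen among $N$ with probability proportional to quality times popularity to the power $\alpha$. Laureti, Moret and Zhang argued that pairwise comparisons recover the global order only up to $\alpha=1/2$. We prove that the threshold is $1+(b_c+o(1))/\ln N$ and determine $b_c$. When quality does not affect the choice, $2b_ce^{b_c}=1$. We also find how many users are needed: a limit law for each fixed $\alpha<1$, and the exact power of $N$ inside the transition window.
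\end{abstract}

\section{The General Problem}

A rating system learns only about the objects its users choose to examine, and users favor what is already popular. Two objects of similar quality may then never be examined together, however long the system runs. We ask how much herding a ranking system can tolerate, and at what cost.

Laureti, Moret and Zhang \cite{LMZ} introduced the model studied here. For uniform sampling they found that about $N^2\ln N$ comparisons are needed; see also \cite{JKNS}. Under preferential attachment they gave heuristic thresholds: $\alpha=1$ for evaluating every object, and $\alpha=1/2$ for ranking by pairwise comparisons. With one object per user the model is a nonlinear P\'olya urn, whose transition at $\alpha=1$ is well understood for fixed $N$ and $\alpha$ \cite{Davis,KK,DFM,GG1,GG2}. The collection time of the linear urn is in \cite{Holst}. With two objects per user and linear weights, the model is close to the random multigraph of Pittel \cite{Pittel}, who studied components and connectedness; see also \cite{JW,Janson}. In growing networks, slightly superlinear attachment is known to imitate the linear case for a long time \cite{KrKr}. These later works do not give the ranking time under herding, and we know of no previous analysis of it for $\alpha-1$ of order $1/\ln N$.

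Label the objects $1,\dots,N$ from worst to best. Object $i$ has a fitness $q_i=q(i/N)$, as in \cite{BB,LMZ}, where $q$ is continuous and nondecreasing with $q(1)=1$. Put $\rho=q(0)$. We assume either $\rho>0$ or $q(x)=x$, the latter giving the uniformly spaced qualities of \cite{LMZ}. The case $\rho=1$ is attachment by popularity alone. Let $v_i(t)$ be one plus the number of evaluations of $i$ in the first $t$ steps, and let
\begin{equation}\label{model}
p_i(t)=\frac{q_iv_i(t)^\alpha}{\sum_jq_jv_j(t)^\alpha},\qquad \alpha\ge0 .
\end{equation}
At each step a user draws $k$ distinct objects, successively and without replacement, from $p(t)$, and reports their order. The number $k$ is fixed. Two objects \emph{meet} when they are drawn in the same step.

Let $T_1$ be the first step by which every object has been evaluated. For $k\ge2$, let $T_2$ be the first step by which all adjacent pairs $\{i,i+1\}$ have met. The reported orders determine the global ranking exactly from step $T_2$ on, since an adjacent pair that has not met can be exchanged without contradicting any report.

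For $\rho=1$ our results are as follows, with $b_c=0.3517\ldots$ the root of $2be^b=1$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ll}
\hline
attachment exponent & ranking time $T_2$\\
\hline
fixed $\alpha<1$ & $N^2(\ln N+\text{Gumbel variable})/k(k-1)$\\
$\alpha=1-\beta/\ln N$, $\beta>0$ & $N^{\theta+o(1)}$, \ $\theta=1+\beta^{-1}\ln(e^\beta+\beta)$\\
$\alpha=1$ & $N^3\ln N\times(\text{Fr\'echet variable})/k(k-1)$\\
$\alpha=1+b/\ln N$, $0<b<b_c$ & $N^{\theta+o(1)}$, \ $\theta=2+\frac2b\ln\frac{2}{1+\sqrt{1-2be^b}}$\\
$\alpha\ge1+b/\ln N$, $b>b_c$ & infinite\\
\hline
\end{tabular}
\end{center}
The transition is discontinuous: $\theta$ tends to $5.94\ldots$ as $b\uparrow b_c$, and beyond $b_c$ the ranking is never completed. The main result, Theorem \ref{main}, gives $b_c$ and $\theta$ for every $\rho>0$.

Throughout, $L=\ln N$, and \emph{whp} means with probability tending to one as $N\to\infty$. An estimate containing $o(1)$ holds whp if it does so for every fixed tolerance. The letters $c,C$ denote positive constants independent of $N$.

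\section{Random evaluations}

We begin with users whose choices nearly follow a fixed probability vector $f$. Suppose $\max_if_i\le\eta\le N^{-\delta}$ for some fixed $\delta>0$. Call the sampling \emph{steady} if, at each draw and given the past, every object $i$ not yet drawn in the current step is chosen with probability between $(1-\eta)f_i$ and $(1+\eta)f_i$. We index the pair $\{i,i+1\}$ by $i$ and put
\[
\pi_i=k(k-1)f_if_{i+1}.
\]
The usual Poisson approximation for coupon collecting extends to this setting.

\begin{lemma}\label{steady}
Under steady sampling, the probability that all pairs of a set $J\subseteq\{1,\dots,N-1\}$ have met within $t$ steps is $\prod_{i\in J}(1-e^{-\pi_it})+o(1)$, uniformly in $t$, $J$ and $f$.
\end{lemma}

\begin{proof}
Summing over the positions of its two objects, pair $i$ meets in a given step with conditional probability $(1+O(\eta))\pi_i$. Two different pairs involve at least three objects, so pair $i$ and another given pair both meet with probability $O(\eta\pi_i)$. Hence, for fixed $r$ and any set $I$ of $r$ pairs,
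\[
\PP(\text{no pair of $I$ meets in $t$ steps})=\exp\Big(-(1+O_r(\eta))\,t\sum_{i\in I}\pi_i\Big).
\]
Fix $K$ and suppose first that $\lambda(t)=\sum_{i\in J}e^{-\pi_it}\le K$. Then
\begin{equation}\label{perturb}
\sum_{i\in J}\big|e^{-(1+O_r(\eta))\pi_it}-e^{-\pi_it}\big|=o(1).
\end{equation}
Indeed, terms with $\pi_it\le3L$ change by a factor $1+O_r(\eta L)$, and the others sum to $O(1/N)$. So the $r$th inclusion--exclusion term differs by $o(1)$ from its value for independent events, which is at most $K^r/r!$. The Bonferroni inequalities give the claim.

If $\lambda(t)>K$, let $t'$ be the first integer with $\lambda(t')\le K$. Then $\lambda(t')\ge K/2$. By monotonicity in $t$, both the probability and the product are at most $e^{-K/2}+o(1)$. Now let $K\to\infty$.
\end{proof}

\section{Preferential attachment}

{\bf Independent clocks.}
We use Rubin's exponential embedding \cite{Davis}, with pauses added to keep the $k$ objects distinct. Let $E_{i,m}$ be independent exponential variables of mean one, and put
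\[
S_i(n)=\sum_{m=1}^{n-1}E_{i,m}m^{-\alpha},\qquad \mu(n)=\sum_{m=1}^{n-1}m^{-\alpha}.
\]
Define independent birth processes by $X_i(u)\ge n\iff S_i(n)\le q_iu$. Thus $X_i$ starts from $1$ and leaves state $m$ at rate $q_im^\alpha$.

Run all of them in a common time $\tau$. When $X_i$ jumps, object $i$ is drawn and its clock is paused. When $k$ objects have been drawn, the step ends and all clocks resume. By lack of memory, the steps have the law prescribed by (\ref{model}). The construction runs up to the limit $\tau_\infty$ of the draw times, which is no smaller than the first explosion time of the $X_i$.

Let the \emph{lag} $\ell_i(\tau)$ be the total time for which $i$ has been paused. The count of $i$ is $V_i(\tau)=X_i(\tau-\ell_i(\tau))\le X_i(\tau)$, and its weight is $w_i=q_iV_i^\alpha$. Write $W$ for the total weight, and $W^-$ for the total without the $k-1$ largest weights. Both are nondecreasing, and the total rate of the running clocks is at least $W^-$. The number of completed steps is
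\[
n(\tau)=\Big\lfloor k^{-1}\sum_i(V_i(\tau)-1)\Big\rfloor .
\]

We need two facts about lags. At most $k-1$ clocks are paused at once, so
\begin{equation}\label{lagsum}
\sum_i\ell_i(\tau)\le(k-1)\tau .
\end{equation}
Also, the waiting times between draws, multiplied by the current total rate, are independent exponentials of mean one. For any fixed $A$, whp the first $N^A$ of them are all below $L^2$. Within these draws,
\begin{equation}\label{pause}
\text{the part of any pause that lies after time $s$ is at most } kL^2/W^-(s).
\end{equation}

To show that two objects do not meet, we use the following bound. Consider a pair $\{i,j\}$ selected at the beginning of a step, on the basis of the past only. From then on, add to a sum $\Lambda$ the current value of $(k-1)w_j/W^-$ at each draw of $i$, and that of $(k-1)w_i/W^-$ at each draw of $j$.

\begin{lemma}\label{few}
The probability that $i$ and $j$ meet after their selection, with $\Lambda\le\eps$ just after the earlier of their two draws, is at most $\eps$.
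\end{lemma}

\begin{proof}
After a draw of one of the two objects, at most $k-1$ draws remain in the step. The conditional probability that the other object is among them is therefore at most the increment just added to $\Lambda$. The increments that leave $\Lambda\le\eps$ sum to at most $\eps$. Take expectations.
\end{proof}

{\bf Sublinear attachment.}
Nothing happens at $\alpha=1/2$. Put $\gamma=1/(1-\alpha)$ and $f_i=q_i^\gamma/\sum_jq_j^\gamma$; these are the visit frequencies predicted in \cite{LMZ}.

\begin{theorem}\label{sub}
Let $0\le\alpha<1$ and $k\ge2$.

(i) For every $N\ge k$, almost surely $T_2<\infty$.

(ii) For fixed $\alpha$ and $N\to\infty$, uniformly in $t$,
\begin{equation}\label{product}
\PP(T_2\le t)=\prod_{i=1}^{N-1}\big(1-e^{-k(k-1)f_if_{i+1}t}\big)+o(1).
\end{equation}
\end{theorem}

Two special cases follow by substitution. For $\rho=1$,
\[
\PP\big(k(k-1)T_2/N^2-\ln N\le x\big)\to\exp(-e^{-x}),
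\]
exactly as without herding. For uniformly spaced qualities and $x>0$,
\[
\PP\big(k(k-1)(\gamma+1)^2\,T_2\le xN^{2\gamma+2}\big)\to\prod_{i\ge1}\big(1-e^{-x(i(i+1))^\gamma}\big).
\]

\begin{proof}[Proof of (i)]
We use Freedman's form of the Borel--Cantelli lemma \cite{Freedman}. It says that for adapted variables in $[0,1]$, the ratio of their sum to the sum of their conditional means tends to one almost surely on the event that the latter diverges.

Since $v_j(t)\le t+1$, we have $p_i(t)\ge(q_1/N)\,v_i(t)^\alpha(t+1)^{-\alpha}$. The quantity $\mu(v_i(t))$ increases by $v_i(t)^{-\alpha}$ when $i$ is drawn, so its conditional mean increment is at least $(q_1/N)(t+1)^{-\alpha}$. Hence $\liminf\mu(v_i(t))/t^{1-\alpha}>0$. As $\mu(n)\le\gamma n^{1-\alpha}$, this gives $\liminf v_i(t)/t>0$, and then $\liminf p_i(t)>0$. Objects $i$ and $j$ meet with conditional probability at least $p_i(t)p_j(t)$, so they meet infinitely often.
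\end{proof}

The value $1/2$ is what a Borel--Cantelli test yields if both counts are held at their initial value, so that $p_ip_j\asymp t^{-2\alpha}$. The proof shows that the counts in fact grow linearly.

\begin{proof}[Proof of (ii)]
Put $\delta=1/(8\gamma)$ and $A=2\gamma+3$. The product in (\ref{product}) tends to one at $t=N^A$, so we may assume $t\le N^A$.

For $|z|\le1/2$ we have $\EE e^{z(S_i(n)-\mu(n))}\le e^{z^2\mu(n)}$. Taking $z=\pm1/(2\sqrt{\mu(n)})$ shows that whp $|S_i(n)-\mu(n)|\le L^2\sqrt{\mu(n)}$ for all $i$ and all $n$ up to any fixed power of $N$. Since $\mu(n)=\gamma n^{1/\gamma}+O(1)$, whp
\begin{equation}\label{growth}
X_i(u)=\big(1+O(N^{-\delta/5})\big)(q_iu/\gamma)^\gamma\qquad\text{whenever } N^{\delta/2}\le q_iu\le N^A .
\end{equation}

Let $\tau_0=N^{2\delta}/q_1$, take $\tau\in[\tau_0,N^A]$, and put $s=N^{-\delta}\tau$. At least $cN$ objects have $q_i\ge1/2$. By (\ref{lagsum}), at most $2k$ objects have lag above $s/2$ at time $s$. Thus $W^-(s)\ge cNs^{\gamma-1}$, because $\alpha\gamma=\gamma-1$. Now (\ref{pause}) gives, for every $i$,
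\[
\ell_i(\tau)\le s+\frac{CL^2\tau^\gamma}{Ns^{\gamma-1}}\le2N^{-\delta}\tau .
\]
Consequently $w_i(\tau)=(1+O(N^{-\delta/5}))\,q_i^\gamma(\tau/\gamma)^{\gamma-1}$, which is proportional to $f_i$ up to the error term. Also $\max_i f_i=O(1/N)$.

Let $t_0$ be the step in progress at time $\tau_0$; then $t_0\asymp N\tau_0^\gamma\asymp N^{1/4}/f_1$. We have shown that whp the sampling is steady from step $t_0+1$ to step $N^A$. If steadiness fails, we switch to sampling from $f$ at the first failure, which changes probabilities by $o(1)$. Lemma \ref{steady} gives, for $t\ge t_0$,
\[
\PP(T_2\le t\mid\text{first $t_0$ steps})=\prod_{i\in J}\big(1-e^{-\pi_i(t-t_0)}\big)+o(1),
\]
with an error that vanishes in probability. Here $J$ is the set of pairs that have not met by step $t_0$.

It remains to remove the effect of these first steps. As in Lemma \ref{steady}, it suffices to treat $t$ with $\sum_{i<N}e^{-\pi_it}\le K$. Since $\pi_i\le Ci^{2\gamma}f_1^2$, this forces $t\ge c_K/f_1^2$. Then $t_0/t=O(N^{-3/4})$, and (\ref{perturb}) lets us replace $t-t_0$ by $t$.

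A pair with $\pi_it\le3L$ has $f_i\le f_{i+1}\le C_KLf_1$. By (\ref{growth}), both of its counts at step $t_0$ are $O(LN^{1/4})$. As $W^-\ge cN$ at all times, Lemma \ref{few} bounds by $O(L^2N^{-1/2})$ the probability that (\ref{growth}) holds and this pair has already met. On the event (\ref{growth}), the sum $\sum_{i\notin J}e^{-\pi_it}$ therefore has expectation at most $O(KL^2N^{-1/2})+N^{-2}$. So the missing factors change the product by $o(1)$ in probability.
\end{proof}

\section{The transition}

We now let $\alpha$ depend on $N$, with $(\alpha-1)L\to b\in\mathbb R$. Put $s_\infty=1/b$ if $b>0$, and $s_\infty=\infty$ otherwise. Define
\[
\psi(s)=-\frac1b\ln(1-bs)\quad(0\le s<s_\infty),\qquad \psi(s)=0\quad(s<0),
\]
with $\psi(s)=s$ for $s\ge0$ if $b=0$. This function is convex when $b\ge0$, and concave on $[0,\infty)$ when $b<0$.

We shall see that at time $\sigma L$ a typical object of fitness $q$ has count about $N^{\psi(q\sigma)}$. An initial delay $E_{i,1}\ge aL$ has probability $N^{-a}$, and it lowers this count to $N^{\psi(q\sigma-a)}$. To control all delays at once, set
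\[
D_i=\sup_{n\ge1}\big(S_i(n)-\mu(n)\big)\ge0 .
\]

\begin{lemma}\label{window}
Fix $0<\sigma_1<s_\infty$. The following hold whp.

(a) $D_i+D_{i+1}\le(1+o(1))L$ for all $i<N$. Uniformly in $i$ and $\sigma\ge0$,
\begin{equation}\label{counts}
\psi(q_i\sigma-D_i/L)-o(1)\le\log_NX_i(\sigma L)\le\psi(q_i\sigma-E_{i,1}/L)+o(1),
\end{equation}
where each inequality is asserted when its argument of $\psi$ is at most $\sigma_1$.

(b) $\tau_\infty>\sigma_1L$. Uniformly in $\sigma\le\sigma_1$, each of $W$, $W^-$ and $\sum_iV_i$ equals $N^{1+\psi(\sigma)+o(1)}$ at time $\sigma L$. So does $n(\sigma L)$, for fixed $\sigma>0$.

(c) $\ell_i(\sigma_1L)\le N^{-1/2}$ for all $i$.

(d) If $b>0$, then $\tau_\infty\le(1/b+o(1))L$. For this it is enough that $\liminf(\alpha-1)L\ge b$.
\end{lemma}

\begin{proof}
(a) Let $R_i=\sup_{n\ge2}\sum_{2\le m<n}(1-E_{i,m})m^{-\alpha}$. For $n\ge2$,
\begin{equation}\label{sandwich}
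\mu(n)+E_{i,1}-1-R_i\le S_i(n)\le\mu(n)+D_i .
\end{equation}
If $E$ is exponential of mean one, then $\EE e^{x(1-E)}\le e^{x^2/2}$ for $x\ge0$, and $\EE e^{x(E-1)}\le e^{x^2/(2(1-x))}$ for $0\le x<1$. The sum $\sum_m m^{-2\alpha}$ is bounded for large $N$. Doob's maximal inequality therefore gives $\PP(R_i>x)\le C_ze^{-zx}$ for every $z>0$, and $\PP(D_i>x)\le C_ze^{-zx}$ for every $0<z<1$. By union bounds and independence, whp $\max_iR_i=o(L)$ and $\max_i(D_i+D_{i+1})\le(1+o(1))L$.

Comparison with an integral gives, uniformly for bounded $y\ge0$,
\[
\mu(\lceil N^y\rceil)=L\int_0^ye^{-bz}\,dz+o(L).
\]
The function $\psi$ is the inverse of this integral. Using (\ref{sandwich}) with $n=\lceil N^y\rceil$, for $y$ slightly below and slightly above the claimed bounds, proves (\ref{counts}).

(b) By (\ref{counts}), $V_i(\sigma L)\le X_i(\sigma L)\le N^{\psi(\sigma)+o(1)}$. Thus nothing explodes by time $\sigma_1L$, and the upper bounds follow, since $V_i^\alpha\asymp V_i$ for polynomially bounded counts.

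Fix $\eps>0$. Whp at least $c_\eps N$ objects have $q_i\ge1-\eps$ and $D_i\le\eps L$; call them regular. By (\ref{lagsum}), all but $O(L)$ of them have lag at most $1$. Their counts are at least $N^{\psi((1-\eps)\sigma-2\eps)-o(1)}$. Letting $\eps\to0$ gives the lower bounds.

(c) Divide $[0,\sigma_1]$ into finitely many intervals $[\sigma',\sigma'']$ with $\psi(\sigma'')-\psi(\sigma')\le1/4$. During $[\sigma'L,\sigma''L]$ an object is drawn at most $N^{\psi(\sigma'')+o(1)}$ times. By (\ref{pause}) and (b), each resulting pause lasts at most $N^{-1-\psi(\sigma')+o(1)}$. The total is at most $N^{-3/4+o(1)}$.

(d) Here $\mu(\infty)=L/b+o(L)$, so the birth process of every regular object explodes by time $u=(\mu(\infty)+\eps L)/(1-\eps)$. If $\tau_\infty>u+1$, all regular objects must have lag above $1$ at time $u+1$. This contradicts (\ref{lagsum}). Increasing $\alpha$ only decreases the explosion times, which proves the last assertion.
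\end{proof}

{\bf Occupancy problem.}
Every object can still be evaluated slightly above $\alpha=1$.

\begin{theorem}\label{occ}
Let $k\ge1$. If $\rho>0$ and $(\alpha-1)L\to b<\rho$, then whp
\[
T_1=N^{1+\psi(1/\rho)+o(1)} .
\]
If $\liminf(\alpha-1)L>\rho\ge0$, in particular for any fixed $\alpha>1$, then whp $T_1=\infty$, and hence $T_2=\infty$.
\end{theorem}

\begin{proof}
A clock is not paused before its first jump. So object $i$ is first drawn at time $E_{i,1}/q_i$ if this is below $\tau_\infty$, and never otherwise. By continuity of $q$ at $0$, the quantity $L^{-1}\max_iE_{i,1}/q_i$ tends in probability to $1/\rho$, which is infinite when $\rho=0$. Apply parts (b) and (d) of Lemma \ref{window}.
\end{proof}

For $b=0$ and $\rho=1$ this is the known scale $N^2$ of the linear urn \cite{Holst}.

{\bf Pairwise comparisons.}
Ranking breaks down earlier than occupancy. Put
\[
\Delta(b)=2\rho\,(2-2\rho+b)\,e^b .
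\]
If $\rho>1/2$, then $\Delta(0)<1<\Delta(\rho)$ and $\Delta$ increases on $[0,\infty)$. In this case let $b_c\in(0,\rho)$ be the root of $\Delta(b_c)=1$. If $\rho\le1/2$, let $b_c=0$.

\begin{theorem}\label{main}
Let $k\ge2$, $\rho>0$ and $(\alpha-1)L\to b$. If $b>b_c$, then whp $T_2=\infty$. If $b<b_c$, then whp $T_2=N^{\theta+o(1)}$, where
\begin{equation}\label{theta}
\theta=\begin{cases}
\displaystyle 2+\frac2b\ln\frac{2\rho}{1+\sqrt{1-\Delta(b)}}, & 0<b<b_c,\\[3mm]
\displaystyle \frac{2\rho+1}{2\rho-1}, & b=0<b_c,\\[3mm]
\displaystyle 1+\frac1\beta\ln\frac{z_*-1+\rho}{\rho}, & b=-\beta<0,
\end{cases}
\end{equation}
and $z_*$ is the larger root of $\rho z(z-\beta)=e^\beta(z-1+\rho)$.
\end{theorem}

With Theorems \ref{sub}(i) and \ref{occ}, passing to subsequences covers arbitrary sequences $\alpha(N)$. Whp the ranking is eventually recovered if $\limsup(\alpha-1)L<b_c$, and never recovered if $\liminf(\alpha-1)L>b_c$. For $b_c<b<\rho$, every object is evaluated and yet the ranking stays incomplete.

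The bottleneck is an adjacent pair of low fitness whose two delays add up to about $L$. Below $\alpha=1$ the worst case puts the whole delay on one object; above $\alpha=1$ it splits the delay equally. Accordingly, set $(a,a')=(1,0)$ if $b<0$ and $(a,a')=(\frac12,\frac12)$ if $b\ge0$. Define, for $0\le\sigma<s_\infty$,
\begin{equation}\label{h}
h(\sigma)=\psi(\rho\sigma-a)+\psi(\rho\sigma-a')-\psi(\sigma)-1 .
\end{equation}
The proof shows that $N^{h(\sigma)}$ governs the number of meetings of this pair around time $\sigma L$.

\begin{proof}
\emph{Step 1: the sign of $h$.} We claim that if $b>b_c$, then $h<0$ everywhere. If $b<b_c$, there is a $\sigma_*$ such that $h<0$ on $[0,\sigma_*)$, $h>0$ just to the right of $\sigma_*$, and $1+\psi(\sigma_*)=\theta$.

For $b=0$ we have $h(\sigma)=(2\rho\sigma-1)_+-\sigma-1$, so $\sigma_*=2/(2\rho-1)$ when $\rho>1/2$.

For $b=-\beta<0$ we have $h\le-1$ when $\rho\sigma\le1$. Otherwise put $z=1+\beta\rho\sigma$, so that
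\[
e^{\beta h}=\frac{\rho z(z-\beta)}{e^\beta(z-1+\rho)} .
\]
This is below one at $z=1+\beta$, so it crosses one exactly once afterwards, at $z_*$. Since $e^{\beta\psi(\sigma)}=(z-1+\rho)/\rho$, we obtain (\ref{theta}).

For $b>0$ put $z=\sqrt{1-b\sigma}=e^{-b\psi(\sigma)/2}\in(0,1]$ and
\[
Q(z)=\rho z^2-e^{-b/2}z+1-\rho+b/2 .
\]
When $\rho\sigma>1/2$ we have $e^{-b\psi(\rho\sigma-1/2)}=\rho z^2+1-\rho+b/2$, so $h$ and $Q$ have opposite signs. When $\rho\sigma\le1/2$, we have $h<0<Q$ directly. If $\rho\le1/2$, then
\[
Q(z)\ge(1-z)(1-\rho-\rho z)+b/2>0 .
\]
If $\rho>1/2$, the vertex of $Q$ lies in $(0,1)$, $Q(1)>0$, and the discriminant is $e^{-b}(1-\Delta(b))$. So $Q>0$ everywhere when $b>b_c$. When $b<b_c$, as $z$ decreases from $1$ the first sign change occurs at $z=e^{-b/2}(1+\sqrt{1-\Delta(b)})/(2\rho)$. Then $1+\psi(\sigma_*)=1-(2/b)\ln z$, which is (\ref{theta}).

\emph{Step 2: all pairs meet once $h$ is positive.} Suppose $h(\sigma)>0$. For $d,d'\ge0$ with $d+d'\le1$,
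\[
\psi(\rho\sigma-d)+\psi(\rho\sigma-d')\ge\psi(\rho\sigma-a)+\psi(\rho\sigma-a') .
\]
By monotonicity it suffices to check this for $d+d'=1$. For $b\ge0$ it follows from convexity. For $b<0$ it follows from concavity, because $h(\sigma)>0$ forces $\rho\sigma>1$. Parts (a) and (c) of Lemma \ref{window} now give, whp for all $i$,
\[
w_i(\sigma L)\,w_{i+1}(\sigma L)\ge N^{h(\sigma)+1+\psi(\sigma)-o(1)} .
\]
Take $\sigma'$ slightly above $\sigma$. Between times $\sigma L$ and $\sigma'L$ there are $N^{1+\psi(\sigma')+o(1)}$ steps. In each of them, pair $i$ meets with conditional probability at least $w_iw_{i+1}/W(\sigma'L)^2$, the weights in the numerator being taken at time $\sigma L$. These probabilities sum to at least
\[
N^{h(\sigma)+\psi(\sigma)-\psi(\sigma')-o(1)}\ge x:=N^{h(\sigma)/2}.
\]
Let $M_t$ count the meetings of the pair up to step $t$, and let $P_t$ be the sum of their conditional probabilities. Then $\exp(-M_t+(1-e^{-1})P_t)$ is a nonnegative supermartingale. So the probability that $P_t\ge x$ and $M_t\le x/4$ for some $t$ is at most $e^{-x/3}$. A union bound shows that whp every adjacent pair meets more than $x/4$ times by time $\sigma'L$. Letting $\sigma$ and $\sigma'$ decrease to $\sigma_*$ gives $T_2\le N^{\theta+o(1)}$.

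\emph{Step 3: some pair does not meet while $h$ is negative.} By Theorem \ref{occ} we may assume $b\le\rho$. Suppose $h<0$ on $[0,\sigma_1]$, where $\sigma_1<s_\infty$. Fix a small $\eps>0$, and choose $\kappa>0$ with $q(\kappa)\le(1+\eps)\rho$.

Call the pair $\{i,i+1\}$, with $i$ odd and $i+1\le\kappa N$, \emph{late} if
\[
E_{i,1}/q_i>(1-\eps)aL/\rho\quad\text{and}\quad E_{i+1,1}/q_{i+1}>(1-\eps)a'L/\rho .
\]
These events are independent for different pairs, and each has probability at least $N^{-1+\eps^2}$. Hence whp more than $k$ pairs are late.

Lateness concerns only the times of first draws, so it is known at time $\tau_0=(1-\eps)aL/\rho$. By Lemma \ref{window}(b), whp $\tau_0<\tau_\infty$; for $b>0$ this uses $a/\rho\le1/(2b)$. When the step in progress at $\tau_0$ ends, select the first late pair that took no part in that step. This pair has not yet met, and Lemma \ref{few} applies to it. By (\ref{counts}), its two counts at time $\sigma L$ are at most
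\begin{equation}\label{late}
N^{\psi((1+\eps)\rho\sigma-(1-\eps)a)+o(1)}\quad\text{and}\quad N^{\psi((1+\eps)\rho\sigma-(1-\eps)a')+o(1)} .
\end{equation}

Divide $[0,\sigma_1]$ into finitely many intervals $[\sigma',\sigma'']$. Up to a factor $N^{o(1)}$, the draws during $[\sigma'L,\sigma''L]$ add to $\Lambda$ at most the product of the bounds (\ref{late}) at $\sigma''$, divided by $N^{1+\psi(\sigma')}$. As $\eps$ and the mesh tend to zero, the resulting exponent tends uniformly to $h$. We can therefore choose them so that whp $\Lambda\le N^{-c}$ at time $\sigma_1L$. By Lemma \ref{few}, whp the pair has not met by then. Hence $T_2>n(\sigma_1L)=N^{1+\psi(\sigma_1)+o(1)}$. If $b<b_c$, letting $\sigma_1\uparrow\sigma_*$ completes the proof.

\emph{Step 4: above $b_c$ that pair never meets.} Here $0<b\le\rho$ and $a=a'=1/2$. Put $Y=\psi(\rho/b-1/4)$, which is finite. First choose $\sigma_1<1/b$ with $\psi(\sigma_1)\ge2Y+1$. Then carry out Step 3, with $\eps$ also small enough that
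\[
(1+\eps)\rho/b-(1-\eps)/2<\rho/b-1/4 .
\]
By Lemma \ref{window}(d) and (\ref{counts}), both counts of the selected pair stay below $N^{Y+o(1)}$ up to $\tau_\infty$, that is, through all steps of the process. The draws after time $\sigma_1L$ thus add at most $N^{2Y-1-\psi(\sigma_1)+o(1)}\le N^{-2+o(1)}$ to $\Lambda$. So whp $\Lambda$ stays below $N^{-c}$ forever, and Lemma \ref{few} gives $T_2=\infty$ whp.
\end{proof}

{\bf Raters who make mistakes.}
Errors at a constant rate do not raise the exponent $\theta$. Suppose that, given the samples, users err independently, each reversing any given pair with probability at most $1/2-\eps$. Let $b<b_c$ and stop after $N^{\theta+\delta}$ steps, with $\delta>0$ fixed. Orient by majority vote every pair that has met at least $L^2$ times. By Hoeffding's inequality, all these orientations are correct except with probability at most $N^2e^{-2\eps^2L^2}$. By Step 2, whp they include all adjacent pairs, so they determine the ranking.

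{\bf Linear attachment.}
At $\alpha=1$ we can say more. Here a threshold $1/2$ does appear, but it concerns the fitness.

\begin{theorem}\label{lin}
Let $\alpha=1$ and $k\ge2$.

(i) If $\rho=1$, then $\PP\big(k(k-1)T_2\le xN^3\ln N\big)\to e^{-1/x}$ for every $x>0$.

(ii) Fix $0<\eps<1/4$. Whp all adjacent pairs with both fitnesses at least $1/2+\eps$ meet within $N^{O(1)}$ steps. A given pair with both fitnesses at most $1/2-\eps$ has probability $o(1)$ of ever meeting, uniformly in the pair. In particular, whp $T_2=\infty$ if $\rho<1/2$.
\end{theorem}

\begin{proof}
(i) We use the classical representation of the Yule process \cite{Kendall}. There are independent exponential variables $\xi_i$ of mean one such that, given $\xi$, the $X_i-1$ are independent Poisson processes of intensity $\xi_ie^u$. Given $\xi$, the running clock of $i$ thus rings at rate $\xi_ie^{\tau-\ell_i}$.

By Lemma \ref{window} with $\sigma_1=3$, whp all lags stay below $N^{-1/2}$ for $N^{4+o(1)}$ steps. We may therefore replace $\ell_i$ by $\min(\ell_i,N^{-1/2})$ in these rates. Whp $\max_i\xi_i\le2L$ and $\sum_i\xi_i\sim N$. Given such a $\xi$, the modified sampling is steady with $f_i=\xi_i/\sum_j\xi_j$ and $\eta=N^{-1/3}$. By Lemma \ref{steady} and monotonicity, it remains to show that for every $x>0$ and $s=xNL$,
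\[
\EE\prod_{i<N}\big(1-e^{-s\xi_i\xi_{i+1}}\big)\to e^{-1/x}.
\]
The left side is the probability that none of the events $B_i=\{E'_i>s\xi_i\xi_{i+1}\}$ occurs, where the $E'_i$ are further independent exponentials of mean one. Each $B_i$ is independent of all $B_j$ with $|j-i|>1$, and
\[
\PP(B_i)=\EE\frac1{1+s\xi_1}\sim\frac{\ln s}{s}\sim\frac1{xN},\qquad
\PP(B_i\cap B_{i+1})=\EE\frac1{(1+s\xi_1)^2}\le\frac1s .
\]
By the Chen--Stein bound \cite{AGG}, the probability that none occurs differs from $e^{-\sum_i\PP(B_i)}$ by at most $3N\PP(B_1)^2+2N\PP(B_1\cap B_2)=o(1)$.

(ii) The first claim is Step 2 with $b=0$ and with $\rho$ replaced by $1/2+\eps$; Lemma \ref{window} did not use $\rho>0$.

For the second, fix $0<\delta<\eps$. Now $\mu(n)=\ln n+O(1)$ for all $n$. By (\ref{sandwich}), whp $X_i(u)\le CN^\delta e^{q_iu}$ for all $i$ and $u$. Also, whp at least $cN$ objects have $q_i\ge1-\delta$ and satisfy $X_i(u)\ge cN^{-\delta}e^{(1-\delta)u}$ for all $u$. By (\ref{lagsum}), at most $k/\delta$ objects have lag above $\delta\tau$. Hence $W^-(\tau)\ge cN^{1-\delta}e^{(1-\delta)^2\tau}$ for all $\tau$. Summing over unit time intervals, the pair in question has at all times
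\[
\Lambda\le CN^{3\delta-1}\sum_{m\ge0}e^{(1-2\eps)m-(1-\delta)^2m}=O(N^{-1/4}).
\]
Lemma \ref{few} finishes the proof.
\end{proof}

For uniformly spaced qualities, linear attachment therefore sorts the upper half of the list, up to $o(N)$ objects, while almost every adjacent pair in the lower half is never compared.

{\bf Scope.}
We have not determined the limiting probability of recovery at $b=b_c$ in general, nor the factors $N^{o(1)}$ in Theorems \ref{occ} and \ref{main}, apart from the case in Theorem \ref{lin}(i). As in \cite{LMZ}, recovery means recovery from the reported orders; for $\rho<1$ the counts carry further information about fitness. For $\rho=1$ they carry none. If the true ranking is then uniformly random, all rankings consistent with the reports are equally likely, and before step $T_2$ no method can identify the true one with conditional probability above $1/2$.

\begin{thebibliography}{99}
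\bibitem{Freedman} D. Freedman, Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product, Ann. Probab. 1 (1973) 910--925.
\end{thebibliography}

\end{document}
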